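\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\kk}{\mathbf{k}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{\textbf{Definition}}
\newtheorem{Obs}[Thm]{\textbf{Observation}}
\newtheorem{Cnj}[Thm]{\textbf{Conjecture}}
\newtheorem*{Notation}{\textbf{Notation}}
\numberwithin{equation}{section}

\title[$ECK$ and link Floer homology]{The equivalence of embedded contact knot homology and link Floer homology}
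\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a null-homologous link $L$ in a closed three-manifold $Y$ and a contact form $\alpha$ adapted to $L$, Spano defined groups $ECK(L,Y,\alpha)$ and $\widehat{ECK}(L,Y,\alpha)$ and conjectured that they are isomorphic to link Floer homology. He checked this on Euler characteristics in $S^3$, and Colin, Ghiggini and Honda later proved the hat version for knots.

We prove the conjecture in both versions, for all null-homologous links and all adapted contact forms. The isomorphisms respect the splitting by $H_1(Y\setminus L)$. For knots, the full version is an isomorphism of $\F[U]$-modules.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Given an oriented null-homologous link $L=K_1\sqcup\dots\sqcup K_n$ in a closed, connected, oriented three-manifold $Y$, the work of Ozsv\'ath and Szab\'o (\cite{OS1}, \cite{OS3}) and of Rasmussen (\cite{Ra}) provides a vector space $\widehat{HFL}(L,Y)$ over $\F=\Z/2$ and a module $HFL^-(L,Y)$ over $\F[U_1,\dots,U_n]$. Both are graded by $H_1(Y\setminus L)$, up to an overall shift. Reversing the orientation of $Y$ dualizes the complexes, and we write
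$$\widehat{HFL}(-L,-Y)\qquad\text{and}\qquad HFL^+(-L,-Y)$$
for their graded duals. For a knot, the second is the usual module $HFK^+(-K,-Y)$.

The embedded contact homology of $Y$ is isomorphic to $HF^+(-Y)$ (\cite{CGH1}), and one expects a similar statement for links. A hat version of embedded contact homology for knots was introduced in \cite{CGHH}, by means of sutures. In \cite{Sp} Spano defined a full version $ECK(L,Y,\alpha)$, extended both versions to links, and proved the following.

\begin{Thm}[Spano, \cite{Sp}]
For every link $L$ in a homology sphere $Y$ there is an adapted contact form $\alpha$ for which the graded Euler characteristic of $ECK(L,Y,\alpha)$ is the Alexander quotient of $Y\setminus L$. If $Y=S^3$, then $ECK$ and $\widehat{ECK}$ have the same Euler characteristics as $HFL^-$ and $\widehat{HFL}$.
\end{Thm}

This was evidence for a conjecture about the groups themselves.

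\begin{Cnj}[\cite{Sp}]\label{conj}
For every contact form $\alpha$ adapted to $L$,
$$ECK(L,Y,\alpha)\cong HFL^+(-L,-Y),\qquad \widehat{ECK}(L,Y,\alpha)\cong\widehat{HFL}(-L,-Y).$$
\end{Cnj}

For links, the first isomorphism is written in \cite{Sp} with the dual group $HFL^-(L,Y)$. The main progress so far is due to Colin, Ghiggini and Honda, who prove in \cite{CGH2} that sutured $ECH$ is isomorphic to sutured Floer homology and deduce the hat version for knots. The full group is infinite dimensional and is not the homology of a sutured manifold. For bindings of open books, Brown (\cite{Br}) proved invariance results for the full complex, and a large negative surgery formula which matches the one in knot Floer homology.

\vspace{0.3cm}

In this paper we prove Conjecture \ref{conj}. The complex defining $ECK$ has natural operators $U_1,\dots,U_n$, whose common kernel is the hat complex, and we identify each of them as well.

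\begin{Thm}\label{main}
Let $L$ be an oriented null-homologous link in $Y$ and let $\alpha$ be any contact form adapted to $L$. Then there are isomorphisms of vector spaces
\begin{enumerate}
\item $ECK(L,Y,\alpha)\cong HFL^+(-L,-Y)$,
\item $\widehat{ECK}(L,Y,\alpha)\cong\widehat{HFL}(-L,-Y)$,
\end{enumerate}
each preserving the grading by $H_1(Y\setminus L)$ up to an overall shift. Moreover
\begin{enumerate}
\item[(3)] for each $i$, there is an isomorphism as in (1) which commutes with $U_i$.
\end{enumerate}
In particular, for a knot, $ECK(K,Y,\alpha)\cong HFK^+(-K,-Y)$ as $\F[U]$-modules.
\end{Thm}

Only the total class of $L$ is required to vanish, so both the strongly and the weakly trivial links of \cite{Sp} are allowed. We assume nothing about the contact structure, nor about the signs of the linking numbers of the Reeb orbits with $L$.

\begin{Cor}
Up to isomorphism and shift, $ECK(L,Y,\alpha)$ and $\widehat{ECK}(L,Y,\alpha)$ depend only on the pair $(L,Y)$.
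\end{Cor}

Our isomorphisms are not canonical and, as in \cite{CGH2}, no claim is made about homological gradings. For $n>1$ we do not obtain a single isomorphism commuting with all the $U_i$. We also leave open Brown's stronger conjecture, which concerns the bifiltered homotopy type of the complex.

The proof compares both theories with the sutured homology of the link exterior for sutures of large slope $m$. On the Heegaard Floer side, and for knots, this idea is due to Hedden (\cite{He}) and to Etnyre, Vela-Vick and Zarev (\cite{EVZ}); see \cite{GL} for links in the monopole and instanton theories. On the contact side we filter by the orbits in a collar, as in \cite{CGH0} and \cite{Br}. The difficulty is that orbits may link $L$ negatively, so that the long orbits of the collar occur in every Alexander degree. We use \emph{negative} slopes and the adjunction inequality to bound from below the degrees in which homology can appear, and then \emph{positive} slopes to compute it. This gives (1). Statements (2) and (3) follow by applying (1) to connected sums of $L$ with torus knots.

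\section{Review of embedded contact knot homology}

In this section we recall the definitions and the results that we use, and we set up a notion of limit for chain complexes.

\begin{Notation}
Let $N$ be the exterior of $L$, with boundary tori $T_1,\dots,T_n$, and let $S\subset N$ be a connected Seifert surface. Let $\mu_i$ be the meridian of $K_i$ and $\lambda_i=S\cap T_i$. \emph{Graded} always means graded by $H_1(N)$, and $V_A$ is the summand of $V$ in the class $A$. The \emph{degree} of $A$ is $\deg A=A\cdot S$, so that $\deg\mu_i=1$ and $\deg\lambda_i=0$. The graded dual of $V$ has $(V_{-A})^*$ in the class $A$. Exterior algebras over $\F$ are denoted by $\Lambda$.
\end{Notation}

\subsection{Preliminaries}

\subsubsection{Toric forms}
A contact form is \emph{toric} in a region with coordinates $(t,\rho,\phi)$, where $t,\phi\in\R/\Z$, if it equals
$$f(\rho)\,(dt+\rho\,d\phi),\qquad f>0,\quad f+\rho f'>0.$$
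Its Reeb vector field is then a positive multiple of $\partial_t+s\,\partial_\phi$, where $s=-f'/(f+\rho f')$ is the \emph{slope}. Write $\mu$ and $\lambda$ for the classes of the $t$-circles and of the $\phi$-circles.

Let $u$ be a holomorphic curve in the symplectization with no end on $T=\{\rho=\rho_0\}$. Intersect the projection of $u$ with a generic torus close to $T$, and orient the intersection as the boundary of the part where $\rho$ is smaller. This defines the \emph{slice class} $\sigma_T(u)\in H_1(T)$. If $T$ cuts off a region $W$ on the side $\rho>\rho_0$, and $\beta_\pm$ are the positive and negative ends of $u$ in $W$, then $\sigma_T(u)=[\beta_+]-[\beta_-]$ in $H_1(W)$. The following is a form of the Blocking Lemma of \cite[Section 5]{CGH0}.

\begin{Lemma}\label{block}
If $\sigma_T(u)=a\mu+b\lambda$ and $T$ has slope $s$, then $b-sa\geq0$. If $\sigma_T(u)=0$, then $u$ is disjoint from $\R\times T$.
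\end{Lemma}

\begin{proof}
Away from isolated points, the projection of a nontrivial component of $u$ is positively transverse to the Reeb flow. So the form $\iota_{\partial_\rho}d\alpha=(f+\rho f')(d\phi-s\,dt)$ is positive on every generic slice. Integrating gives the inequality. If $u$ meets $\R\times T$, some nearby generic slice is nonempty, and its class is nonzero.
\end{proof}

The $ECH$ index is additive for curves separated by such tori. Hence, if a curve counted by the differential avoids some separating tori, it consists of trivial cylinders in all but one of the complementary regions.

\subsubsection{Limits and shifts}
A \emph{based complex} $D$ has a basis whose elements carry a homology class and an action, with finitely many elements below each action. Its differential preserves the class and does not increase the action. We denote by $D^\ell$ the subcomplex of action less than $\ell$.

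Let $D_j$ be based complexes, defined only below levels $\ell_j\to\infty$. We say that they \emph{converge} to $D$ if two conditions hold. First, each basis element of $D$ is identified, for large $j$, with a basis element of $D_j$ in the same class, and the actions converge. Second, if $\ell$ is not an action of $D$, then $D_j^\ell=D^\ell$ as complexes for large $j$. Since $\F$ is finite, if the bases converge then a subsequence of the complexes converges.

Let $V$ and $W$ be nonzero graded spaces which vanish in low degrees. We say that they \emph{agree to order $k$} if, after shifting $W$, they have the same lowest degree $d$ and are isomorphic in all classes of degree less than $d+k$.

\begin{Obs}\label{shift}
If $W$ is finite dimensional in its lowest degree, only finitely many shifts can match the lowest parts of $V$ and $W$. Therefore, if $V$ and $W$ agree to every order, $V$ is isomorphic to a shift of $W$.
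\end{Obs}

\subsection{$ECK$ for links}

A contact form on $N$ is \emph{adapted to $L$} if it is toric near each $T_i$, with $N=\{\rho\leq\rho_i\}$, $\mu=\mu_i$, $\lambda=\lambda_i$ and
$$f'(\rho_i)=0,\qquad f''(\rho_i)>0.$$
Thus $T_i$ is a negative Morse--Bott torus foliated by meridians. The forms of \cite{Sp}, which follow the model of \cite[Section 6]{CGH0}, restrict to such forms, and $ECK$ depends only on the restriction.

Suppose that the orbits in $\Int N$ of action less than $\ell$ are nondegenerate, and work below this level. The Morse--Bott complex $B=ECC(N,\alpha)$ is generated by orbit sets made of these orbits, and of an elliptic orbit $e_i$ and a hyperbolic orbit $h_i$ on each $T_i$. By the Trapping Lemma of \cite{CGH0}, its differential $\partial_B$ commutes with multiplication by $e_i$ and by $h_i$, where $h_i^2=0$. The group $ECK$ is the homology of
\begin{equation}\label{ecc}
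\begin{gathered}
ECC(L)=B\otimes\F[e_1^+,\dots,e_n^+]\otimes\Lambda[h_1^+,\dots,h_n^+],\\
\partial^{ECK}=\partial_B+\sum_i\Big(h_iU_i+e_i\frac{\partial}{\partial h_i^+}\Big).
\end{gathered}
\end{equation}
Here $e_i^+$ and $h_i^+$ have class $\mu_i$. The operator $U_i$ lowers the exponent of $e_i^+$ by one, and kills the monomials without $e_i^+$. It is a chain map of grading $-\mu_i$. The group $\widehat{ECK}$ is the homology of $\bigcap_i\ker U_i$.

This complex is realized geometrically as follows.

\begin{Thm}[{\cite[Sections 4, 7 and 9]{CGH0}, \cite[Section 2]{Sp}}]\label{MB}
Extend each $f$ slightly past $\rho_i+1$, so that $f'$ is positive and sufficiently small on $(\rho_i,\rho_i+1)$ and $f$ has a nondegenerate maximum at $\rho_i+1$. Near the tori $\rho=\rho_i$ and $\rho=\rho_i+1$, make a Morse--Bott perturbation, by a factor $1+\epsilon\chi(\rho)g(\phi)$ with $\epsilon$ small. Then the only new simple orbits of action less than $\ell$ are $e_i,h_i$ on the first torus and $e_i^+,h_i^+$ on the second. For a suitable generic almost complex structure, the $ECH$ complex of the extended manifold below $\ell$ is \eqref{ecc}.
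\end{Thm}

When this model is part of a larger manifold, we extend the almost complex structure generically.

To define the whole complex one makes the orbits in $\Int N$ nondegenerate, one action level at a time, by conformal perturbations too small to affect the previous levels. We take the resulting limit as the meaning of $B$. It is a special case of the following notion.

\begin{Def}
An \emph{admissible sequence} on $N$ is a sequence of adapted forms $\alpha_j$, with the same contact structure and the same boundary coordinates, together with generic almost complex structures and levels $\ell_j\to\infty$, such that:
\begin{enumerate}
\item the functions $\log(\alpha_j/\alpha_1)$ are uniformly bounded, and the numbers $f_j(\rho_i)$ converge;
\item the orbits of $\alpha_j$ in $\Int N$ of action less than $\ell_j$ are nondegenerate;
\item the complexes $ECC^{\ell_j}(N,\alpha_j)$ converge to a based complex $B$.
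\end{enumerate}
The neighborhoods in which $\alpha_j$ is toric may shrink with $j$. The groups $ECK$ and $\widehat{ECK}$ of the sequence are defined from $B$ by \eqref{ecc}.
\end{Def}

Set $\widehat C=B/(e_1,\dots,e_n)$ and $C=\widehat C/(h_1,\dots,h_n)$. The \emph{interior complex} $C$ counts orbits and curves in $\Int N$. We have
$$\widehat C=C\otimes\Lambda[h_1,\dots,h_n],\qquad \partial=\sum_{I\subset\{1,\dots,n\}}h_I\,\partial_I,\qquad h_I=\prod_{i\in I}h_i,$$
for certain operators $\partial_I$ on $C$. The differential of $C$ is $\partial_\emptyset$, and $u_i:=\partial_{\{i\}}$ is a chain map. The two isomorphisms in the next lemma are essentially in \cite{Sp}.

\begin{Lemma}\label{reduce}
We have $\widehat{ECK}\cong H(\widehat C)$ and $ECK\cong H(C)$. The second isomorphism takes $U_i$ to $u_i$.
\end{Lemma}

\begin{proof}
The variable $h_i^+$ forms the mapping cone of the injective map $e_i$. So setting all $e_i$ and $h_i^+$ equal to zero is a quasi-isomorphism. This proves the first claim and replaces $ECC(L)$ by $\widehat C\otimes\F[e_1^+,\dots,e_n^+]$.

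Project the latter complex to $C$, and filter both by the action of the factor in $C$. The homology of $(\Lambda[h_i]\otimes\F[e_i^+],h_iU_i)$ is spanned by $1$, so the projection is a quasi-isomorphism. Finally, let $z_0+e_i^+z_1+h_iz_2+\cdots$ be a cycle, with $z_0,z_1,z_2\in C$. The coefficient of $h_i$ in its boundary is $u_iz_0+z_1+\partial_\emptyset z_2=0$, so $[z_1]=[u_iz_0]$.
\end{proof}

\subsection{Sutured $ECH$}

We refer to \cite{CGHH} for sutured $ECH$ and to \cite{Ju1} for sutured Floer homology.

\begin{Thm}[{\cite[Theorem 5.1]{CGH2}}]\label{sut}
Let $(M,\Gamma,\xi)$ be a sutured contact manifold and let $\psi\colon R_+\to R_-$ be a diffeomorphism which is the natural identification near $\Gamma$. The groups
$$ECH(M,\Gamma,\xi,A)\qquad\text{and}\qquad SFH(-M,-\Gamma,\mathfrak s_\xi+PD(A))$$
become isomorphic after summing over the classes $A$ in any coset of the subgroup $\{\psi_*c-c\mid c\in H_1(R_+)\}$ of $H_1(M)$.
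\end{Thm}

For us $\partial M$ will be a union of tori, each with two parallel essential sutures. We let $\psi$ match the two annuli of each torus. The subgroup is then trivial, so the isomorphism holds class by class.

We also need the maps from which the invariance of sutured $ECH$ is obtained (\cite[Sections 3.1 and 10.2]{CGH0}, \cite[Section 4]{KST}). They come from the cobordism maps of \cite[Theorem 1.9]{HT}. Let $\beta$ and $\beta'$ be contact forms for the same sutured contact manifold, equal near $\partial M$, with $\kappa^{-1}<\beta'/\beta<\kappa$. Then there are maps
\begin{equation}\label{inter}
ECH^\ell(\beta)\to ECH^{\kappa\ell}(\beta'),\qquad ECH^\ell(\beta')\to ECH^{\kappa\ell}(\beta),
\end{equation}
defined whenever the forms are nondegenerate up to the levels involved. They preserve the class in $H_1(M)$, and their compositions are the maps induced by inclusion.

\begin{Lemma}\label{limit}
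Let $\beta_j$ be contact forms for $(M,\Gamma,\xi)$, all equal near $\partial M$, with $\log(\beta_j/\beta_1)$ uniformly bounded. Suppose that $\beta_j$ is nondegenerate below $\ell_j\to\infty$ and that the complexes $ECC^{\ell_j}(\beta_j)$ converge to $D$. Then $H(D)_A\cong ECH(M,\Gamma,\xi,A)$ for all $A$.
\end{Lemma}

\begin{proof}
Fix a nondegenerate form $\beta$, equal to the $\beta_j$ near $\partial M$. Choose $\kappa$ such that \eqref{inter} applies to $\beta$ and every $\beta_j$, and choose a generic $\ell>0$. Each large $j$ gives a finite sequence of maps
$$ECH^{\ell}(\beta)\to H(D^{\kappa\ell})\to ECH^{\kappa^2\ell}(\beta)\to H(D^{\kappa^3\ell})\to\cdots,$$
in which two consecutive maps compose to the map induced by inclusion. Its length tends to infinity with $j$. All these groups are finite sets, so a diagonal argument gives an infinite sequence with the same property. Its direct limit is both $ECH(M,\Gamma,\xi)$ and $H(D)$.
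\end{proof}

\section{Link Floer homology and sutures of large slope}

In this section we recover $HFL^-(L,Y)$ from sutured Floer homology. Let $\Gamma_m\subset\partial N$ consist of two oppositely oriented curves of slope $m\mu_i+\lambda_i$ on each $T_i$.

Recall that $CFL^-$ is defined from an admissible diagram $(\Sigma,\ba,\bb,\mathbf w,\mathbf z)$ with one pair of basepoints for each component. It is free over $\F[U_1,\dots,U_n]$, and its differential counts disks with $n_{\mathbf z}=0$, weighted by $U^{n_{\mathbf w}}=\prod_iU_i^{n_{w_i}}$. The variable $U_i$ has grading $-\mu_i$, so the complex is finite dimensional in each degree and vanishes in high degrees. Its homology is nonzero, because the homology $\widehat{HFL}$ of $CFL^-/(U_1,\dots,U_n)$ has a spectral sequence to $\widehat{HF}(Y)\otimes(\F^2)^{\otimes(n-1)}\neq0$.

For knots, the next result is contained in \cite{He} and \cite{EVZ}. The proof follows the large surgery argument of \cite[Section 4]{OS1}.

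\begin{Prop}\label{HF}
There is a constant $c$ such that, for all large $m>0$ and after a shift of gradings,
$$SFH(N,\Gamma_m)_A\cong HFL^-(L,Y)_A\qquad\text{whenever }\deg A>c-m.$$
\end{Prop}

\begin{proof}
\emph{The diagram.} After stabilizing, we may assume that for $i\leq n$ the curve $\beta_i$ is a meridian of $K_i$, meets $\ba$ in a single point $x_i$, and has $w_i$ and $z_i$ on its two sides. Let $\gamma_i\subset\Sigma$ be a curve of slope $m\mu_i+\lambda_i$ which meets $\bb$ in a single point $\theta_i\in\beta_i$. We obtain it from a fixed longitude by winding $m+O(1)$ times in a thin annulus $W_i$, adjacent to $\beta_i$ on the side of $w_i$. For $i>n$, let $\gamma_i$ be a small Hamiltonian translate of $\beta_i$, and call the periodic domain between the two \emph{thin}.

Let $x_{i,0},x_{i,1},\dots$ be the points of $\gamma_i\cap\ba$ in $W_i$, starting from $\theta_i$. Since $m>0$, the annulus $W_i$ contains an immersed $(\ba,\bg,\bb)$-triangle with vertices $x_{i,k}$, $\theta_i$, $x_i$. Its multiplicities in the two quadrants at $\theta_i$ inside $W_i$ are $k$ and $k+1$. Put $w_i$ in the first of these quadrants. Put $z_i$ and a new basepoint $z_i'$ in the two quadrants outside $W_i$, with $z_i$ adjacent to $w_i$. Then $(\Sigma,\ba,\bg,\mathbf z,\mathbf z')$ is a diagram for $(N,\Gamma_m)$.

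Call a generator of this diagram \emph{interior} if it has a point in every $W_i$. The interior generators $\x_\kk$ are indexed by a generator $\x$ of $CFL^-$ and the indices $\kk=(k_1,\dots,k_n)$ of these points. Each has a small triangle $\psi_{\x,\kk}$ to $\x$, with $n_{\mathbf w}=\kk$ and $n_{\mathbf z}=n_{\mathbf z'}=0$. This class has index zero and a unique holomorphic representative.

\emph{Gradings.} The group $H_1(N)$ is the quotient of $H_1(\Sigma)$ by $\ba$ and the $\beta_i$ with $i>n$. In either diagram, the grading difference of two generators is the class of a cycle of arcs joining them, where the arc on $\beta_i$ or $\gamma_i$, for $i\leq n$, does not pass between the two basepoints. The boundaries of the small triangles show that we can give $\x_\kk$ the grading of $U^\kk\x$. In particular each turn in $W_i$ lowers the degree by one.

A point of $\gamma_i\cap\ba$ outside $W_i$ is reached only after all the turns, and the diagram outside the annuli does not depend on $m$. So there is a constant $c$ such that, in degrees greater than $c-m$, all generators are interior and $\x_\kk\mapsto U^\kk\x$ is a bijection of $\F$-bases.

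\emph{The chain map.} Let $\Theta$ be the top generator of $(\Sigma,\bg,\bb)$. Define a map $\Phi$ from the sutured complex to $CFL^-$ by counting index zero triangles with a vertex at $\Theta$ and $n_{\mathbf z}=n_{\mathbf z'}=0$, weighted by $U^{n_{\mathbf w}}$.

A triply periodic domain with $n_{\mathbf z}=n_{\mathbf z'}=0$ has no $\gamma_i$ with $i\leq n$ in its boundary. Up to thin domains it is therefore an $(\ba,\bb)$-periodic domain, and $\sum_in_{w_i}=0$ by the grading. If it is nonnegative, it vanishes by admissibility of the first diagram. So all the counts are finite.

The point $w_i$ lies in the same region as $z_i$ both in $(\Sigma,\ba,\bg)$ and in $(\Sigma,\bg,\bb)$, and $z_i'$ lies in the same region as $z_i$ in $(\Sigma,\ba,\bb)$. Since $\Theta$ is a cycle, the usual count of ends shows that $\Phi$ is a chain map.

\emph{Triangularity.} Let $\psi$ be a triangle counted by $\Phi$, from $\x_\kk$ to $\y$. As above, the domain $\psi-\psi_{\x,\kk}$ is the sum of thin domains and of an $(\ba,\bb)$-domain $\varphi$ from $\x$ to $\y$, with
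$$n_{\mathbf z}(\varphi)=0,\qquad n_{\mathbf w}(\varphi)=n_{\mathbf w}(\psi)-\kk.$$
Hence $\Phi(\x_\kk)$ has the grading of $U^\kk\x$. Every region of $(\Sigma,\ba,\bb)$ has points outside the $W_i$ and the thin domains, so $\varphi\geq0$. If $\varphi=0$, positivity forces $\psi=\psi_{\x,\kk}$.

Write $U^{\kk'}\y\prec U^\kk\x$ if there is a nonzero nonnegative domain from $\x$ to $\y$ with $n_{\mathbf z}=0$ and $n_{\mathbf w}=\kk'-\kk$. By admissibility this is a strict partial order. We have shown that $\Phi(\x_\kk)$ is $U^\kk\x$ plus smaller terms. So $\Phi$ is an isomorphism in every degree greater than $c-m$.
\end{proof}

\begin{Cor}\label{HFcor}
If $\xi$ is any contact structure making $(N,\Gamma_m)$ a sutured contact manifold, then $ECH(N,\Gamma_m,\xi)$ agrees with $HFL^+(-L,-Y)$ to order $m-O(1)$ as $m\to+\infty$.
\end{Cor}

\begin{proof}
Reversing the orientation of $N$ dualizes the sutured complex. So Theorem \ref{sut} identifies the graded dimensions of $ECH(N,\Gamma_m,\xi)$ and $SFH(N,\Gamma_m)$, up to a shift and possibly the inversion $A\mapsto-A$.

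The inversion makes no difference. Indeed $(-\Sigma,\bg,\ba)$ has the same complex as $(\Sigma,\ba,\bg)$ with the inverted grading, it represents $(N,-\Gamma_m)$, and $-\Gamma_m$ is isotopic to $\Gamma_m$. Now apply Proposition \ref{HF}.
\end{proof}

\section{$ECK$ and sutures of large slope}

In this section we prove the following result, which contains part (1) of Theorem \ref{main}. The extra generality will be needed for connected sums.

\begin{Thm}\label{dim}
For every admissible sequence on $N$, the graded vector space $ECK$ is isomorphic to a shift of $HFL^+(-L,-Y)$.
\end{Thm}

Throughout the section we fix an admissible sequence $\alpha_j$, with limit $B$.

\subsection{Sutured collars}

If $\beta$ is an orbit set contained in collars of the tori $T_i$, with class $a_i\mu_i+b_i\lambda_i$ in the $i$-th collar, we set $a(\beta)=\sum a_i$ and $b(\beta)=\sum b_i$. Note that $a(\beta)=\deg\beta$.

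\begin{Lemma}\label{collar}
There are constants $\kappa>0$ and $c_0$ with the following property. For $|m|$ large, attaching collars to $N$ gives a sutured contact manifold $(M_m,\Gamma_m,\xi_m)$ whose $ECH$ is computed, class by class, by a based complex $D_m$ such that:
\begin{enumerate}
\item[(i)] The basis consists of the products $\gamma\beta$, where $\gamma$ is a basis element of $B$ and $\beta$ is an orbit set in the collars. If $m>0$, the $i$-th collar contains $e_i^+$ and $h_i^+$. Every other orbit in it has class $a\mu_i+b\lambda_i$ with $mb>0$ and $a\geq|m|/2$, and has action at least $\kappa a$.
\item[(ii)] The differential does not increase $(b(\beta),a(\beta))$ in the lexicographic order. The part which preserves this pair has the form $\partial_B\otimes1+1\otimes\partial'$.
\item[(iii)] If $m>0$, the subcomplex $\{b=0\}$ is $ECC(L)$. If $m<0$, the quotient of $D_m$ by the subcomplex $\{b<0\}$ is $B$.
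\item[(iv)] $\langle c_1(\xi_m,\tau),S\rangle=c_0-n|m|$, where $\tau$ is the trivialization along $\partial M_m$ given by the direction of the sutures.
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{Step 1: the collars.} The construction is a variant of the one for meridional sutures in \cite[Section 10.3]{CGH0}. Let $\kappa_i=\lim_j f_j(\rho_i)$ and $r=|m|\mu_i+\operatorname{sign}(m)\lambda_i$.

On $\rho_i\leq\rho\leq\rho_i+2$ take a toric form with $f=\kappa_i$ for $\rho\leq\rho_i+1$. For $\rho>\rho_i+1$, let its slope be nonzero, move monotonically from $0$ to $1/m$, and equal $1/m$ near the end. For $|m|$ large, $f$ stays close to $\kappa_i$. Near the end, choose linear coordinates in which the $t'$-circles have class $r$. The form becomes $\kappa'(dt'+\rho'd\phi')$, with $\kappa'$ constant and $\kappa'/|m|$ close to $\kappa_i$. By the choice of the coordinates, we may assume that the last value $\rho_0'$ of $\rho'$ is positive.

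Next consider the form $dz+x\,dv$ on $S^1_v\times[-1,1]_x\times[-Z,Z]_z$. This is a sutured contact solid torus, with $R_\pm=\{z=\pm Z\}$ and two sutures parallel to $S^1_v$. Over $x>0$, the $S^1$-invariant forms for this contact structure are
$$G(x,z)\,(dv+dz/x),\qquad G>0,$$
and their Reeb trajectories project into level sets of $G$. For $Z$ large, choose an ellipse $\Delta\subset\{x>0\}$, symmetric about $x=1/2$, whose area for $d(dz/x)$ exceeds $\rho_0'$. In Darboux polar coordinates on $\Delta$, and after changing the trivialization, $dv+dz/x=dt'+\rho'd\phi'$. Choose $G$ equal to $\kappa'$ on $\Delta$, equal to $2\kappa'x$ near the boundary of $\{x\geq0\}$, and with $\partial_xG>0$ off $\Delta$. Extend the form by $2\kappa'(dz+x\,dv)$ over $x\leq0$. Remove $\{\rho'<\rho_0'\}$ and glue the rest to the toric collar. Doing this for each $i$ gives $(M_m,\Gamma_m,\xi_m)$.

Now add to $G$ a small multiple of a function which equals $x$ near $\partial\Delta$ and has exactly two critical points in $\Delta$, a maximum and a saddle. We choose it with its separatrix loop inside $\Delta$, and radial on a neighborhood of $\{\rho'\leq\rho_0'\}$. We cut it off outside $\Delta$, and also in the part of the toric collar of slope $1/m$. Then all closed orbits of the glued piece lie over $\Delta$, where the Reeb vector field is as close as we like to $\partial_{t'}/\kappa'$. So all closed orbits beyond $\rho_i+1$ satisfy the estimates in (i), with $\kappa=\frac12\min_i\kappa_i$. For generic choices, they consist of the orbit over the saddle and of Morse--Bott tori, finitely many below each action.

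\emph{Step 2: the complex.} Extend $f_j$ over the toric collar, with $f_j'>0$ on $(\rho_i,\rho_i+1)$. If $m>0$, give it a maximum at $\rho_i+1$ as in Theorem \ref{MB}, and take $f_j'<0$ afterwards. If $m<0$, keep $f_j'>0$. We can arrange that $f_j=f$ near the end, that $f_j\to f$ in $C^1$, and that the convergence is smooth on compact subsets of $\{\rho>\rho_i+1\}$.

After decreasing $\ell_j$, still with $\ell_j\to\infty$, perturb each torus of orbits of action less than $\ell_j$ into two orbits (\cite{Bo}), using Theorem \ref{MB} for the tori of meridians. The resulting forms on $M_m$ are uniformly comparable, they agree near $\partial M_m$, and their bases converge. Let $D_m$ be the limit of a subsequence of their complexes. By Lemma \ref{limit} it computes the sutured $ECH$, and (i) holds.

\emph{Step 3: the differential.} Fix generators $\gamma\beta$ and $\gamma'\beta'$, and suppose that for arbitrarily large $j$ there is a curve from the first to the second. Its slice class on the torus $\rho=\rho_i+\frac12$ is the $i$-th part $a_i\mu_i+b_i\lambda_i$ of $[\beta]-[\beta']$. The slope $s_j$ of this torus is negative and tends to zero. By Lemma \ref{block},
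$$b_i+|s_j|\,a_i\geq0.$$
Hence $b_i\geq0$, and if $b_i=0$ then $a_i\geq0$. So $(b,a)$ does not increase. If it is preserved, all the slice classes vanish and the curve avoids these tori. It is then trivial on one side of them, and on the inner side the curves are those counted by $\partial_B$. This proves (ii), and (iii) for $m<0$.

If $m>0$, a curve between generators with $b=0$ has no ends beyond $e_i^+$ and $h_i^+$. By Lemma \ref{block} it stays in the model of Theorem \ref{MB}. This proves (iii) for $m>0$.

\emph{Step 4: the Chern class.} Let $c_0$ be the Chern number of $\xi|_S$ relative to the section $\partial_\rho$ along $\partial N$. This section extends without zeros over the toric collars. The trivialization $\tau$ is homotopic to the section $\partial_x$. Over $x>0$ the contact planes project isomorphically to the $(x,z)$-plane, and a vector field which is radial along $\{\rho'=\rho'_0\}$ and equals $\partial_x$ outside $\Delta$ can be chosen with a single zero, of index $-1$. So each collar contributes $-\deg r=-|m|$.
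\end{proof}

\subsection{Negative slopes}

The complex $B$ may have generators of arbitrarily negative degree. We show that its homology does not.

\begin{Prop}\label{lower}
If $H(B)_A\neq0$, then $2\deg A\geq\chi(S)-c_0$.
\end{Prop}

\begin{proof}
We use the adjunction inequality of Juh\'asz (\cite[Section 4]{Ju2}). For a connected surface $S$ all of whose boundary components cross the sutures, it says that $SFH(M,\Gamma,\mathfrak s)\neq0$ implies
$$\langle c_1(\mathfrak s,\tau),S\rangle\geq\chi(S)-\tfrac12|\partial S\cap\Gamma|-r(S,\tau).$$
Here $r(S,\tau)$ is the rotation of the normal of $S$ along $\partial S$ with respect to $\tau$. In $M_m$ we can take $\partial S$ everywhere transverse to the direction of the sutures. Then $r(S,\tau)=0$ and $|\partial S\cap\Gamma_m|=2n|m|$. Apply the inequality to both orientations of $S$. By Theorem \ref{sut} and Lemma \ref{collar}(iv), if $H(D_m)_A\neq0$ then
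$$\big|\,c_0-n|m|+2\deg A\,\big|\leq n|m|-\chi(S).$$
In particular $2\deg A\geq\chi(S)-c_0$, a bound which does not depend on $m$.

Now let $x\in B_A$ be a cycle, where $A$ violates this bound. Choose $m<0$ with $\kappa|m|/2$ greater than the action of every term of $x$. By Lemma \ref{collar}(i), no collar orbit can appear in the boundary of $x$ in $D_m$. So $x$ is a cycle of $D_m$, and since $H(D_m)_A=0$ it is a boundary there. Applying the quotient map $D_m\to B$ shows that $x$ is a boundary in $B$.
\end{proof}

\subsection{Positive slopes}

\begin{proof}[Proof of Theorem \ref{dim}]
Let $m>0$ be large. By Lemma \ref{collar}, the complex $D_m$ is filtered by $(b,a)\in\N^2$, with the lexicographic order. The graded piece of index $(b,a)$ is the tensor product of $B$ with a complex concentrated in degree $a$. The order is a well-ordering, so a subquotient of this filtration is acyclic in any class in which all its graded pieces are acyclic.

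If $H(B)$ were zero, then $H(D_m)$ would be zero, contradicting Corollary \ref{HFcor}. So by Proposition \ref{lower}, $H(B)$ has a lowest degree $d_0$. The piece of index $(b,a)$ is then acyclic in degrees less than $d_0+a$.

The piece of index $(0,0)$ is $B$, and all the others have $a\geq1$. Hence both $ECK$ and $H(D_m)$ have lowest degree $d_0$. The pieces with $b>0$ have $a\geq m/2$. Hence the inclusion $ECC(L)\subset D_m$ induces an isomorphism in degrees less than $d_0+m/2$.

By Corollary \ref{HFcor}, $ECK$ therefore agrees with $HFL^+(-L,-Y)$ to an order which tends to infinity with $m$. We conclude by Observation \ref{shift}.
\end{proof}

\section{Connected sums}

In this section we prove parts (2) and (3) of Theorem \ref{main}. We fix an adapted form $\alpha$ on $N$, with its complexes $\widehat C$ and $C$.

\subsection{A K\"unneth formula}

Let $K'\subset S^3$ be a knot and let $I\subset\{1,\dots,n\}$. Let $L^\#$ be obtained from $L$ by summing a copy of $K'$ to $K_i$ for each $i\in I$, and let $N^\#$ be its exterior. There is a natural identification $H_1(N^\#)=H_1(N)$.

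For each $i\in I$, glue a copy $N_i'$ of the exterior of $K'$ to $N$ along $T_i$, so that $N'_i$ is the side $\rho\geq\rho_i$ and has boundary coordinates $(t,-\rho,-\phi)$. Extend $\alpha$ to a contact form $\alpha_i'$ on $N_i'$ which is toric near $T_i$. This is possible because any two $T^2$-invariant germs of positive contact forms can be joined by a $T^2$-invariant contact collar. The form $\alpha_i'$ is adapted to $K'$. Let $C_i'$ be its interior complex, and write $\partial_i'+h_iu_i'$ for the differential of $\widehat C_i'=C_i'\otimes\Lambda[h_i]$.

\begin{Prop}\label{kunneth}
There is an admissible sequence on $N^\#$ whose interior complex is
$$C^\#=C\otimes\bigotimes_{i\in I}\big(C_i'\otimes\Lambda[h_i]\big),\qquad
\partial=\sum_{I'\subset I}h_{I'}\partial_{I'}+\sum_{i\in I}\big(\partial_i'+h_iu_i'\big).$$
\end{Prop}

\begin{proof}
\emph{Step 1: the forms.} Take the $j$-th perturbations of $\alpha$ and of the $\alpha_i'$, with a common level $\ell_j$ and with almost complex structures which match near the $T_i$. For $i\in I$, choose a thin toric neighborhood $Q_i=\{|\rho-\rho_i|\leq\eta\}$ whose only orbits of action less than $\ell_j$ lie on $T_i$. Make the perturbation of Theorem \ref{MB} inside $Q_i$, with $\epsilon$ small enough for both sides. On $Q_i$ the form is now $F(\rho,\phi)(dt+\rho\,d\phi)$. The orbit $e_i$ lies over the minimum $p$ of $F$, and $h_i$ lies over its saddle.

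Removing the orbits $e_i$ leaves $N$ and $N_i'$ glued along meridional annuli, which gives the interior of $N^\#$. We now put the form in adapted position at the new boundary.

Fix a disk $\Delta$ around $p$ in the $(\rho,\phi)$-annulus, independent of $j$, with Darboux polar coordinates. Let $\varrho$ be the area coordinate. Let $\Delta_j\subset\Delta$ be a small sublevel disk of $F$ around $p$. There is an area preserving diffeomorphism, supported in $\Delta$, which makes $\Delta_j$ round and makes $F$ a function of $\varrho$ near $\partial\Delta_j$. It lifts to a diffeomorphism preserving $dt+\rho\,d\phi$, so it does not affect the bounds on conformal factors.

Along $\partial\Delta_j$ the derivative $dF/d\varrho$ is positive, and it is $O(\sqrt\epsilon)$ because the Hessian of $F$ at $p$ has determinant $O(\epsilon)$. Inside $\Delta_j$, replace $F$ by a function of $\varrho$ with $F'(0)=0<F''(0)$, whose derivative is positive and $O(\sqrt\epsilon)$ for $\varrho>0$. Finally replace the circle $\{\varrho=0\}$ by the torus $\{\varrho=0\}$ of the polar coordinates.

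With $-\varrho$ as the new outward coordinate, up to an integer determined by the framing, we obtain a form $\alpha_j^\#$ adapted to $L^\#$. Its contact structure does not depend on $j$, and the conformal factors are uniformly bounded. For small $\epsilon$, its simple interior orbits of action less than $\ell_j$ are those of $\Int N$, those of the $\Int N_i'$, and the $h_i$ with $i\in I$. So a subsequence is admissible.

\emph{Step 2: the curves.} Let $P_i=Q_i\setminus(S^1\times\Int\Delta_j)$. This is the product of a circle and a pair of pants. Call its boundary tori $T\subset N$, $T'\subset N_i'$ and $T''=S^1\times\partial\Delta_j$. The class $\mu_i$, together with the longitudes of any two of these tori, is a basis of $H_1(P_i)$.

Let $u$ be a curve counted in $C^\#$. It has no ends beyond $T''$, so it avoids $T''$ by Lemma \ref{block}. Its only possible ends in $P_i$ are at $h_i$. Its slice classes on $T$ and $T'$, in the coordinates of $N$ and $N_i'$ respectively, are therefore multiples $a\mu_i$ and $a'\mu_i$. Moreover $a+a'$ is the multiplicity of $h_i$ at the positive end minus its multiplicity at the negative end, so $a+a'\geq-1$. Both tori have positive slope, so Lemma \ref{block} gives $a,a'\leq0$. There are two cases.
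\begin{itemize}
\item $a=a'=0$. Then $u$ avoids $T$ and $T'$, and its part in $P_i$ is empty or the trivial cylinder over $h_i$.
\item One of $a,a'$ is $-1$ and the other is $0$. Then $u$ creates a factor $h_i$, and crosses exactly one of $T$ and $T'$.
\end{itemize}
So the nontrivial component of $u$ lies either in $N\cup\bigcup_iQ_i$ or in a single $N_i'\cup Q_i$. By Theorem \ref{MB}, it is counted by $\sum h_{I'}\partial_{I'}$ in the first case and by $\partial_i'+h_iu_i'$ in the second.

Conversely, consider a curve counted by $\sum h_{I'}\partial_{I'}$ in the model of Theorem \ref{MB}. It has no end at $e_i$, and it avoids $T'$ by Lemma \ref{block}. Its slice class on $T''$ bounds in $S^1\times\Delta_j$, so it is a multiple of $[\partial\Delta_j]$. The relation among the slice classes in $H_1(P_i)$ forces this multiple to be zero. So the curve avoids $S^1\times\Delta_j$ and is a curve for $\alpha_j^\#$. The same argument applies on the side of $N_i'$. By additivity of the index, adding trivial cylinders in the other pieces gives exactly the curves counted in $C^\#$.
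\end{proof}

On the Heegaard Floer side we use the K\"unneth formula (\cite[Section 7]{OS1}, \cite[Section 11]{OS3}, \cite[Section 5]{Ze}). It says that summing $K'$ to $K_i$ replaces $CFL^-(L,Y)$, up to graded homotopy equivalence, by
\begin{equation}\label{HFsum}
CFL^-(L,Y)\otimes_{\F[U_i]}CFK^-(K',S^3).
\end{equation}

From now on $K'$ is the positive torus knot $T_{k,k+1}$, with $k\geq2$. Its knot Floer complex is a staircase (\cite{OS2}). The group $\widehat{HFK}(K',S^3)$ has dimension $2k-1$, and the graded dual of $HFK^-(K',S^3)$ is, up to shift, the following module $W_k$. It has one basis element $v_d$ in each degree $d$ of the semigroup generated by $k$ and $k+1$, that is
\begin{equation}\label{semi}
\{0\}\cup[k,k+1]\cup[2k,2k+2]\cup\dots\cup[k(k-1),\infty).
\end{equation}
We have $Uv_d=v_{d-1}$ if $d-1$ is in the semigroup, and $Uv_d=0$ otherwise. For $1\leq p\leq k-1$, the $p$-th interval in \eqref{semi} starts at $(p-1)k$ and has $p$ elements.

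\subsection{The hat version}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Take $I=\{1,\dots,n\}$. By Theorem \ref{dim} and Lemma \ref{reduce}, after a shift $H(C_i')$ has the graded dimensions of $W_k$. So it is $\F$ in degree $0$, and vanishes in all other degrees less than $k$. Let $y_i\in C_i'$ be a cycle generating the homology in degree $0$. Since $H(C_i')$ vanishes in degree $-1$, the cycle $u_i'y_i$ is a boundary. Hence $y_i$ lifts to a cycle $\hat y_i\in\widehat C_i'$.

Multiplication by $\hat y_1\cdots\hat y_n$ is a chain map $\widehat C\to C^\#$. Filter both complexes by the number of factors $h_i$. On the first pages we obtain the map
$$H(C)\otimes\Lambda[h_1,\dots,h_n]\longrightarrow H(C)\otimes\Lambda[h_1,\dots,h_n]\otimes\bigotimes_iH(C_i'),$$
which is an isomorphism in degrees less than $d_0+k$, where $d_0$ is the lowest degree of $H(C)$. In degree $d_0$ both homologies equal $H(C)$. So $\widehat{ECK}(L,Y,\alpha)$ agrees with $H(C^\#)$ to order $k$.

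By Theorem \ref{dim}, $H(C^\#)$ is a shift of $HFL^+(-L^\#,-Y)$. Up to homotopy and shift, $CFK^-(K',S^3)$ is the direct sum of the complex $\F[U]\xrightarrow{U}\F[U]$, with homology in degree $0$, and of a free complex generated in degrees at most $-k$. Tensoring with the first summand sets $U_i=0$. So by \eqref{HFsum}, $HFL^+(-L^\#,-Y)$ agrees with $\widehat{HFL}(-L,-Y)$ to order $k$. Since $k$ is arbitrary, the result follows from Observation \ref{shift}.
\end{proof}

\subsection{The module structure}

We first treat the torus knots, whose module structure is forced by dimensions.

\begin{Lemma}\label{torus}
For every form $\alpha'$ adapted to $K'=T_{k,k+1}$, the module $ECK(K',S^3,\alpha')$ is isomorphic to a shift of $W_k$.
\end{Lemma}

\begin{proof}
By part (1) of Theorem \ref{main} it has the graded dimensions of $W_k$. By Lemma \ref{reduce}, the hat group is the homology of the cone of $U$. So part (2) gives
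$$\dim\ker U+\dim\operatorname{coker}U=2k-1.$$
The bottoms of the $k$ intervals in \eqref{semi} lie in the kernel, and the tops of the $k-1$ finite intervals survive in the cokernel. There can be no other contribution, so $U$ is nonzero between any two consecutive degrees of the semigroup.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Fix $i$, take $I=\{i\}$, and write $U=U_i$. Let $V$ be a graded $\F[U]$-module which is finite dimensional in each degree and vanishes in low degrees. Consider its Poincar\'e series $P(V)=\sum_A\dim V_A\,[A]$, and set $q=[\mu_i]$. For $p\geq1$, let $P_p(V)$ be the Poincar\'e series of the homology of the cone of $U^p$. Its coefficient at $A$ is
\begin{equation}\label{rank}
\dim V_A+\dim V_{A-p\mu_i}-2\operatorname{rank}\big(U^p|_{V_A}\big).
\end{equation}

Let $\Sigma_k(V)$ be the Poincar\'e series of the homology of the cone of $U\otimes1+1\otimes U$ on $V\otimes_\F W_k$. Split $W_k$ according to the intervals in \eqref{semi}, and cancel the isomorphisms given by $1\otimes U$. An interval with $p$ elements leaves the cone of $U^p$ on $V$. On the infinite interval the map is surjective, with kernel isomorphic to $V$. Therefore
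\begin{equation}\label{sigma}
\Sigma_k(V)=\sum_{p=1}^{k-1}q^{(p-1)k}P_p(V)+q^{k(k-1)}P(V).
\end{equation}

Now let $V=ECK(L,Y,\alpha)$ and $V'=HFL^+(-L,-Y)$. By Proposition \ref{kunneth}, $C^\#$ is the cone of $u_i\otimes1+1\otimes u_i'$ on $C\otimes C_i'$. By Lemmas \ref{reduce} and \ref{torus} and the long exact sequence of a cone, $P(H(C^\#))=\Sigma_k(V)$.

The complexes in \eqref{HFsum} are free, so their tensor product over $\F[U]$ is quasi-isomorphic to the cone of $U\otimes1+1\otimes U$ on their tensor product over $\F$. Dualizing, $P(HFL^+(-L^\#,-Y))=\Sigma_k(V')$.

Theorem \ref{dim} for $L^\#$ now says that $\Sigma_k(V)$ is a shift of $\Sigma_k(V')$. Their terms of lowest degree are those of $P(V)$ and $P(V')$, so only finitely many shifts occur. After shifting $V'$, we have
$$\Sigma_k(V)=\Sigma_k(V')\qquad\text{for infinitely many }k.$$

We claim that $P_p(V)=P_p(V')$ for all $p$. Suppose that this holds for all smaller indices. All these series vanish below the common lowest degree $d_0$ of $V$ and $V'$. So for each of the above $k$ with $k>p$, Equation \eqref{sigma} shows that $P_p(V)$ and $P_p(V')$ coincide in degrees less than $d_0+k$. Letting $k\to\infty$ proves the claim.

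For fixed $A$ and large $p$, the number \eqref{rank} is $\dim V_A$. So $V$ and $V'$ have the same graded dimensions, and then by \eqref{rank} every power of $U$ has the same rank on $V_A$ and on $V'_A$. On each coset of $\Z\mu_i$, both modules are direct sums of interval modules (\cite{CB}), and these dimensions and ranks determine the multiplicity of each interval. Hence $V\cong V'$ as graded $\F[U_i]$-modules.
\end{proof}

\end{document}
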